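\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\widetilde{F}}
\newcommand{\Ff}{\overline{F}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Z}{\widehat{Z}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\ub}{\underline{u}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of the sharp asymptotics for the $3d$ Vlasov-Maxwell system with small data and no velocity moments}
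\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bigorgne's theorem on the small data solutions of the three-dimensional Vlasov-Maxwell system. The hypotheses are the original ones: the plasma may be charged, and the particle density and its derivatives are only integrable in the velocity variable. The proof rests on one cancellation. The current is almost collinear to the scaling vector field, so the source term in the associated energy identity gains decay, with no loss of derivatives. Rough bounds on the Vlasov field, given by Gr\"onwall's lemma, then suffice to construct the solution. The sharp estimates, including those for the modified vector fields, follow afterwards. As a by-product, the weighted energy of the electromagnetic field is shown to be uniformly bounded up to the top order.
\end{abstract}

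\tableofcontents

\section{Introduction}

We consider a collisionless plasma made of particles of unit mass and charge. Its density $f(t,x,v)$ and its electromagnetic field, a $2$-form $F(t,x)$, are defined for $t\geq 0$ and $x,v\in\R^3$, and solve
\begin{align}
T_F(f):=v^\mu\partial_\mu f+v^\mu F_{\mu j}\,\partial_{v^j}f&=0,\label{VM1}\\
\nabla^\mu F_{\mu\nu}=J(f)_\nu,\qquad \nabla^\mu\,{}^*\!F_{\mu\nu}&=0.\label{VM2}
\end{align}
Here $v^0=\sqrt{1+|v|^2}$, $\hv^\mu=v^\mu/v^0$ and $J(f)^\mu=\int\hv^\mu f\,dv$. The Minkowski metric has signature $(-,+,+,+)$. Repeated Greek indices are summed from $0$ to $3$, and Latin ones from $1$ to $3$.

\subsection{Small data results for the Vlasov-Maxwell system}

Glassey and Strauss \cite{GSt} proved global existence for small compactly supported data, and Schaeffer \cite{Sc} allowed unbounded velocities. All support assumptions were removed by Bigorgne \cite{dim3} and Wang \cite{Wang}, who also obtained sharp estimates for high order derivatives. The theorem of \cite{dim3} stands out because it assumes no moment in $v$.

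Shorter arguments have appeared since, based on the Glassey-Strauss representation of the field. Wei and Yang \cite{WY} assume that $f_0$ decays like $(1+|x|+|v|)^{-q}$ with $q>9$, and do not estimate the derivatives of $f$. The closest work to ours is Bigorgne's second proof \cite{scat}, which controls all derivatives and uses no modified vector fields for global existence. See also \cite{CL,wave} for related systems. Both \cite{WY} and \cite{scat} allow large electromagnetic fields, which we do not consider. However, they need much more decay in $v$ than integrability, so they do not contain the theorem of \cite{dim3}. Our purpose is to prove that theorem in full by a short energy argument.

\subsection{Vector fields and modified vector fields}

Let $\mathbb{K}$ consist of the translations $\partial_\mu$ and of the homogeneous vector fields
$$\Omega_{ij}=x^i\partial_j-x^j\partial_i,\qquad \Omega_{0k}=t\partial_k+x^k\partial_t,\qquad S=x^\mu\partial_\mu .$$
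Following Fajman, Joudioux and Smulevici \cite{FJS}, each $Z\in\mathbb{K}$ is lifted to a vector field $\Z$ in $(t,x,v)$:
$$\widehat{\partial}_\mu=\partial_\mu,\qquad \hO_{ij}=\Omega_{ij}+v^i\partial_{v^j}-v^j\partial_{v^i},\qquad \hO_{0k}=\Omega_{0k}+v^0\partial_{v^k},\qquad \widehat S=S.$$
Put $s_Z=1$ if $Z=S$ and $s_Z=0$ otherwise, and let $F^Z:=\Lie_ZF-s_ZF$.

The derivatives $\Z f$ may grow in time, which led to the use of modified vector fields in \cite{Poisson,FJS2}. The following ones are exactly those of \cite{dim3}.

\begin{Def}\label{defY}
Let $X_j=\partial_j+\hv^j\partial_t$. The set $\mathbb{Y}$ consists of the translations and of the vector fields $Y=\Z+\Phi_Z^jX_j$, where $Z\in\mathbb{K}$ is homogeneous and
\begin{equation}\label{Phi}
T_F(\Phi^j_Z)=-t\,\hv^\mu F^Z_{\mu j},\qquad \Phi^j_Z(0,\cdot,\cdot)=0 .
\end{equation}
\end{Def}

We write $Z^\beta$, $\Z^\beta$, $Y^\beta$ for products of $|\beta|$ such vector fields, and $\Lie^\gamma=\Lie_{Z^\gamma}$ for the corresponding product of Lie derivatives.

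\subsection{Charged electromagnetic field}

An \emph{initial data set} is a pair $(f_0,F_0)$ satisfying the constraints $\partial_i(F_0)_{0i}=\int f_0\,dv$ and $\partial_i({}^*\!F_0)_{0i}=0$. Its total charge is $Q=\iint f_0\,dxdv$. If $Q\neq0$, the field has a Coulomb tail of infinite weighted energy, which we subtract as in \cite{LS,dim3}. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $]-\infty,-2]$ and to $0$ on $[-1,+\infty[$. With $r=|x|$, set
$$\Ff:=\chi(t-r)\frac{Q}{4\pi r^2}\,dt\wedge dr,\qquad \F:=F-\Ff .$$

\subsection{Statement of the main result}

Let $\jb{s}=\sqrt{1+|s|^2}$ and $\tau_\pm=\jb{t\pm r}$. For a $2$-form $G$ with null components $(\alpha,\ab,\rho,\sigma)$, recalled in Section \ref{sec2}, let
$$e(G):=\tau_+\big(|\alpha|^2+|\rho|^2+|\sigma|^2\big)+\tau_-|\ab|^2,\qquad \E_k[G](t):=\sum_{|\gamma|\leq k}\int_{\R^3}e(\Lie^\gamma G)(t,x)\,dx .$$

\begin{Th}\label{main}
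Let $N\geq11$. There exist $\epsilon_0,C>0$ with the following property. If $\epsilon\leq\epsilon_0$ and $(f_0,F_0)$ is an initial data set such that
\begin{multline}\label{data}
\sum_{|\beta|+|\kappa|\leq N+3}\iint(1+|x|)^{2N+3}(1+|v|)^{|\kappa|}\big|\partial_x^\beta\partial_v^\kappa f_0\big|\,dvdx\\
+\sum_{|\gamma|\leq N+2}\int(1+|x|)^{2|\gamma|+1}\big|\nabla_x^\gamma\F_0\big|^2dx\leq\epsilon,
\end{multline}
then the classical solution $(f,F)$ of \eqref{VM1}-\eqref{VM2} with these data is global. For all $t\geq0$ and $x\in\R^3$, it satisfies the following estimates.
\begin{itemize}
\item Energy bound for the electromagnetic field:
\begin{equation}\label{th1}
\E_N[\F](t)\leq C\epsilon .
\end{equation}
\item Pointwise decay of the null components of $\Lie^\gamma F$, for $|\gamma|\leq N-4$:
\begin{equation}\label{th2}
|\alpha|\leq\frac{C\sqrt\epsilon}{\tau_+^2},\qquad |\ab|\leq\frac{C\sqrt\epsilon}{\tau_+\tau_-},\qquad |\rho|+|\sigma|\leq C\sqrt\epsilon\,\frac{\log(3+t)}{\tau_+^2}.
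\end{equation}
\item Energy bound for the Vlasov field:
\begin{equation}\label{th3}
\sum_{|\beta|\leq N}\iint|Y^\beta f|\,dvdx\leq C\epsilon .
\end{equation}
\item Pointwise decay of the velocity averages, for $|\beta|\leq N-3$:
\begin{equation}\label{th4}
\int|Y^\beta f|\,dv\leq\frac{C\epsilon}{\tau_+^2\tau_-},\qquad
\int|Y^\beta f|\frac{dv}{(v^0)^2}\leq\frac{C\epsilon}{\tau_+^3}\mathbf{1}_{t\geq r}+\frac{C\epsilon}{\tau_+^3\tau_-}\mathbf{1}_{r\geq t}.
\end{equation}
\end{itemize}
\end{Th}

\begin{Rq}
Since $F=\F$ for $r\leq t$, this contains Theorem 1.4 of \cite{dim3}, under the same hypothesis. It is slightly stronger. The factor $\log^{2M}(3+t)$ in the interior energy disappears, as do the logarithms in the bounds on $\alpha$, $\ab$ and the velocity averages. One logarithm is saved on $\rho$ and $\sigma$, and \eqref{th2} holds up to order $N-4$ instead of $N-6$.
\end{Rq}

\subsection{Key elements of the proof}

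\subsubsection{The current is almost collinear to the multiplier}

As in \cite{dim3}, the multiplier for the Maxwell equations is $S$, corrected outside the light cone. For $G=\Lie^\gamma F$, the source term in the energy identity is a combination of terms $\int G(S,\hv)\,\Z^\beta f\,dv$. In \cite{dim3} its null components are bounded one by one, and the result just fails to be integrable in time. Sharp bounds on $f$ are then needed inside the bootstrap argument.

However, $S=t\hv+z$, where $z=(0,x-tv/v^0)$ is conserved by the free flow. As $G$ is antisymmetric,
$$G(S,\hv)=-t^{-1}G(S,z).$$
The source term therefore decays like $t^{-3/2}$, even if $\Z^\beta f$ grows slowly. No hierarchy, no modified vector field and no representation formula is then needed to construct the solution. The asymptotic collinearity of $J$ and $S$ is consistent with the self-similar profiles of \cite{scat}. We have not found it used in the energy estimate.

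\subsubsection{High velocities}

We split $f_0$ into dyadic blocks on which $\jb{x}\sim R$ and $v^0\sim P$. A decomposition of this kind is used in \cite{WY}. Powers of $R$ may be lost, but powers of $P$ may not. We measure all growth and decay on a block in terms of
$$\theta=1+t/P^2,$$
which is comparable to $\tau_-$ up to a factor $R$. All estimates then become uniform in $P$. We borrow from \cite{dim3} the idea of integrating along the characteristics with respect to $t-r$.

\subsubsection{Sharp estimates from rough ones}

The rough bounds lose a small power of $\theta$. Two identities gain a full power of $\theta$ and so remove this loss: the conservation of charge, integrated along rays from the origin, and the equation satisfied by $Y^\beta f$. The strategy of letting the unmodified derivatives grow and recovering sharp averages from a conservation law is that of \cite{scat}.

\subsection{Structure of the paper}

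Sections \ref{sec2} and \ref{sec3} contain the algebra, and Section \ref{sec4} the linear estimates for the Maxwell equations. Section \ref{sec5} sets up an iteration scheme. The Vlasov equation in a given field is studied in Sections \ref{sec6} and \ref{sec7}. We construct the solution and prove \eqref{th1} in Section \ref{sec8}, and we prove \eqref{th2}-\eqref{th4} in Section \ref{sec9}. We use no estimate from \cite{dim3}. The outside tools are the Sobolev and Klainerman-Sobolev inequalities, the classical identities recalled below, and the solvability of linear transport and Maxwell equations in Sobolev spaces.

\section{Notations and preliminaries}\label{sec2}

\subsection{Basic notations}

The constants in $\lesssim$ and $\sim$ depend only on $N$ and on fixed cutoff functions. The norm of a tensor is the Euclidean norm of its Cartesian components. Let $\omega=x/r$, $u=t-r$, $\ub=t+r$, $L=\partial_t+\partial_r$ and $\Lb=\partial_t-\partial_r$. Let $(e_1,e_2)$ be an orthonormal frame on the spheres, with covariant derivative $\slashed\nabla$. We will often use $\tau_+\lesssim t+\tau_-$.

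Set $z:=S-t\hv$, so that $z^0=0$ and $z^i=x^i-t\hv^i$, and let $\ell:=1-\omega^i\hv^i$. Then
\begin{equation}\label{zl}
\frac1{v^0}\leq\sqrt{2\ell},\qquad |z|\leq|u|+t\sqrt{2\ell},\qquad -|z|\leq u\leq|z|+\frac{t}{(v^0)^2}.
\end{equation}
Indeed, $1-|v|/v^0$ lies between $\frac12(v^0)^{-2}$ and $(v^0)^{-2}$, and $\big|r-t|v|/v^0\big|\leq|z|$. This gives the first and last statements. For the second, write $z^i=-u\omega^i+t(\omega^i-\hv^i)$ and note that $|\omega-v/v^0|^2\leq2\ell$.

\subsection{Basic tools for the electromagnetic field}

The null components of a $2$-form $G$ are
$$\alpha_A=G(e_A,L),\qquad \ab_A=G(e_A,\Lb),\qquad \rho=\tfrac12G(L,\Lb),\qquad \sigma=G(e_1,e_2).$$
We mostly handle them through the Cartesian quantity
$$n(G):=|i_SG|+|i_S{}^*G|+\tau_-|G|,\qquad i_SG=G(S,\cdot).$$
Since $2S=\ub L+u\Lb$, the frame components of $i_SG$ are, up to sign, $\frac12(\ub\alpha+u\ab)$, $\ub\rho$ and $u\rho$. Hodge duality exchanges $\rho$ and $\sigma$ up to sign, and preserves $|\alpha|$ and $|\ab|$. Hence
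\begin{equation}\label{ne}
n(G)\sim\tau_+\big(|\alpha|+|\rho|+|\sigma|\big)+\tau_-|\ab|,\qquad \tau_+^{-1}n(G)^2+\tau_-|G|^2\lesssim e(G).
\end{equation}

We say that $G$ \emph{has source} $J$, a vector field, if $\nabla^\mu G_{\mu\nu}=J_\nu$ and $\nabla^\mu\,{}^*G_{\mu\nu}=0$. We recall some classical identities for such a field, in the formalism of \cite{CK}. The tensor $\mathcal T_{\mu\nu}=G_{\mu\lambda}{G_\nu}^\lambda-\frac14g_{\mu\nu}G_{\lambda\kappa}G^{\lambda\kappa}$, where $g$ is the metric, is symmetric and traceless, and
\begin{equation}\label{tensor}
\nabla^\mu\mathcal T_{\mu\nu}=G_{\nu\lambda}J^\lambda,\qquad \mathcal T_{LL}=|\alpha|^2,\qquad \mathcal T_{\Lb\,\Lb}=|\ab|^2,\qquad \mathcal T_{L\Lb}=\rho^2+\sigma^2 .
\end{equation}
The Maxwell equations written in the null frame give
\begin{equation}\label{nulleq}
\begin{aligned}
|\Lb\rho|+|\Lb\sigma|&\lesssim|J|+r^{-1}(|\rho|+|\sigma|)+|\slashed\nabla\ab|,\\
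|\nabla_{\Lb}\alpha|&\lesssim|J_{e_1}|+|J_{e_2}|+r^{-1}|\alpha|+|\slashed\nabla\rho|+|\slashed\nabla\sigma| .
\end{aligned}
\end{equation}
As rotations commute with the null decomposition, each null component $\zeta$ satisfies
\begin{equation}\label{ang}
r|\slashed\nabla\zeta(G)|\lesssim\sum_{|\gamma|\leq1}|\zeta(\Lie^\gamma G)|.
\end{equation}

\subsection{The multiplier and the main cancellation}

Our multiplier is
$$\Sbar:=S+\varphi\,\partial_t=\tfrac12(2r+\tau_-)L+\tfrac12\tau_-\Lb,\qquad \varphi(u):=\jb{u}-u .$$
Note that $2r+\tau_-\sim\tau_+$, $\varphi'\leq0$ and $0\leq\varphi\leq2\tau_-$. By \eqref{zl}, we also have $\varphi\leq1+2|z|$. For a $2$-form $G$ and a vector $J$, define
$$K_\nu[G]:=\hv^\mu G_{\mu\nu},\qquad b[G]:=\frac{n(G)+|z||G|}{v^0},\qquad [J]:=\varphi|J|+|S\wedge J| .$$

\begin{Lem}\label{key}
For any $2$-form $G$, vector $J$ and function $g(t,x,v)$,
\begin{gather}
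\tau_+|K[G]|\lesssim v^0\,b[G],\label{force}\\
\tau_+|G(\Sbar,J)|\lesssim n(G)\,[J],\qquad [J(g)]\lesssim\int\jb{z}|g|\,dv.\label{cancel}
\end{gather}
\end{Lem}

\begin{proof}
The identity $tK[G]=i_SG-G(z,\cdot)$ and $\tau_+\lesssim t+\tau_-$ give \eqref{force}.

Let $U:=tJ-J^0S$. Its components $U^\nu=S^0J^\nu-J^0S^\nu$ are components of $S\wedge J$. We have $tG(S,J)=G(S,U)$, and also $|G(S,J)|\lesssim|G||S\wedge J|$. Thus
$$(t+\tau_-)|G(S,J)|\lesssim n(G)|S\wedge J|.$$
Next, $tG(\partial_t,J)=G(\partial_t,U)+J^0G(\partial_t,S)$, so
$$(t+\tau_-)|G(\partial_t,J)|\lesssim|G||S\wedge J|+n(G)|J| .$$
Multiplying this by $\varphi\leq2\tau_-$ and adding gives the first part of \eqref{cancel}. The second follows from $S\wedge\hv=z\wedge\hv$ and $\varphi\lesssim\jb z$.
\end{proof}

\section{Commutation formulas}\label{sec3}

\subsection{The Maxwell equations}

The following facts are standard \cite{CK,FJS}. For $Z\in\mathbb{K}$, $\Lie_Z$ commutes with the Hodge dual of $2$-forms. If $G$ has source $J$, then $\Lie_ZG$ has source $\Lie_ZJ+4s_ZJ$. An integration by parts in $v$ gives
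\begin{equation}\label{comJ}
J(\Z g)=\Lie_ZJ(g)+s_ZJ(g),\qquad \Big|Z\int g\,dv\Big|\leq\int\big(|\Z g|+|g|\big)\,dv .
\end{equation}
So if $G$ has source $J(g)$, the source of $\Lie^\gamma G$ is a linear combination of the $J(\Z^\beta g)$ with $|\beta|\leq|\gamma|$. If $T_F(g)=0$, then $J(g)$ is divergence free, and by \eqref{comJ} so is every $J(\Z^\beta g)$.

The bracket $[Z,\partial_\mu]$ is a linear combination of translations. The bracket $[Z,S]$ equals $Z$ if $Z$ is a translation, and $0$ otherwise. On Cartesian components, $\Lie_Z$ and $Z$ differ by a constant matrix. Since $\Lie_Z(i_SG)=i_S\Lie_ZG+i_{[Z,S]}G$, we get, componentwise,
\begin{equation}\label{ZiS}
|Z^\gamma(i_SG)|+|Z^\gamma(i_S{}^*G)|\lesssim\sum_{|\gamma'|\leq|\gamma|}n(\Lie^{\gamma'}G).
\end{equation}
Finally, recall the classical inequality $\tau_-|\partial_\mu\psi|\lesssim\sum_{Z}|Z\psi|$. Apply it to the components of $G$, $i_SG$ and $i_S{}^*G$, and use $i_S\Lie_{\partial_\mu}G=\partial_\mu(i_SG)-i_{\partial_\mu}G$. This yields
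\begin{equation}\label{gain}
b[\Lie_{\partial_\mu}G]\lesssim\tau_-^{-1}\sum_{|\gamma|\leq1}b[\Lie^\gamma G].
\end{equation}

\subsection{The Vlasov equation}

In the rest of this section $F$ is an arbitrary $2$-form. Set
$$b_k:=\sum_{|\gamma|\leq k}b[\Lie^\gamma F],\qquad w_k[g]:=\sum_{|\beta|\leq k}|\Z^\beta g|,\qquad \phi_k:=1+\sum_{Z,j}w_k[\Phi_Z^j].$$
We have
\begin{equation}\label{com}
[T_F,\Z]=s_ZT_F-K_j[F^Z]\,v^0\partial_{v^j},\qquad v^0\partial_{v^j}=\hO_{0j}-t\partial_j-x^j\partial_t .
\end{equation}
For $Z\neq S$, the first formula expresses the Poincar\'e covariance of \eqref{VM1}. For $Z=S$, it follows from $[v^\mu\partial_\mu,S]=v^\mu\partial_\mu$ and $S(F_{\mu\nu})=(\Lie_SF-2F)_{\mu\nu}$.

Let $\Pol$ be the set of polynomials in $\hv$. Let $\Pol_x$, respectively $\Pol_z$, be the set of affine functions of $(t,x)$, respectively of $z$, with coefficients in $\Pol$. These three spaces are stable under every $\Z$. The only cases which are not immediate are
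$$\hO_{0k}\hv^i=\delta_{ik}-\hv^i\hv^k,\qquad \hO_{0k}z^i=-\hv^iz^k .$$
For $Z\neq S$ we have $\Z v^\mu=v^\lambda\partial_\lambda Z^\mu$. It follows that, for every $Z$, the difference $\Z K_\nu[G]-K_\nu[\Lie_ZG]$ is a combination of the $K_\lambda[G]$ with coefficients in $\Pol$. So if $q\in\Pol_x$ or $q\in\Pol_z$, then
\begin{equation}\label{stable}
\Z^\gamma\big(qK_\nu[G]\big)\ \text{ is a sum of terms }\ q'K_\lambda[\Lie^{\gamma'}G],\qquad |\gamma'|\leq|\gamma|,
\end{equation}
with $q'$ in the same space as $q$.

\begin{Lem}\label{comZ}
For any function $g$ and $|\beta|\leq k$,
$$\frac{|T_F(\Z^\beta g)|}{v^0}\lesssim\frac{w_k[T_F(g)]}{v^0}+\sum_{\substack{i,j\leq k\\ i+j\leq k+1}}b_i\,w_j[g].$$
Moreover, $w_k[T_F(\Phi_Z^j)]\lesssim v^0b_{k+1}$.
\end{Lem}

\begin{proof}
By \eqref{com}, \eqref{stable} and induction, $T_F(\Z^\beta g)$ is a linear combination of terms $\Z^{\beta'}T_F(g)$ with $|\beta'|\leq|\beta|$, and of terms $qK_\nu[\Lie^\gamma F]\Z^\kappa g$ with $q\in\Pol_x$, $|\gamma|,|\kappa|\leq|\beta|$ and $|\gamma|+|\kappa|\leq|\beta|+1$. We conclude with $|q|\lesssim\tau_+$ and \eqref{force}. The last statement follows in the same way from \eqref{Phi}.
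\end{proof}

\subsection{The modified vector fields}

The next lemma is only used in Section \ref{sec9}. Its point is the factor $\tau_-^{-1}$.

\begin{Lem}\label{comY}
If $T_F(g)=0$, then
\begin{equation}\label{TY}
\frac{|T_F(Y^\beta g)|}{v^0}\lesssim\frac{\jb z}{\tau_-}\sum b_{i+1}\,\phi_{k_1}\cdots\phi_{k_p}\,w_j[g],
\end{equation}
where the sum is over $p\leq|\beta|$ and $i+k_1+\dots+k_p+j\leq|\beta|$.
\end{Lem}

\begin{proof}
Call a function $c$ \emph{good} if it has one of the two forms
$$qK_\nu[\Lie^\gamma F]\quad\text{with }q\in\Pol_z,\ |\gamma|\leq1,\qquad\qquad qK_\nu[\Lie_{\partial_\mu}F]\quad\text{with }q\in\Pol_x .$$
A good function satisfies
\begin{equation}\label{good}
|\Z^\gamma c|\lesssim v^0\jb z\,\tau_-^{-1}\,b_{|\gamma|+1}.
\end{equation}
For the first form, use \eqref{stable}, \eqref{force} and $\tau_-\leq\tau_+$. For the second, note in addition that $\Lie^{\gamma'}\Lie_{\partial_\mu}F$ is a combination of terms $\Lie_{\partial_\lambda}\Lie^{\gamma''}F$ with $|\gamma''|\leq|\gamma'|$, and apply \eqref{gain}.

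By \eqref{com}, $[T_F,\partial_\mu]$ is a sum of operators $c\Z$ with $c$ good. So is
$$[T_F,X_j]=[T_F,\partial_j]+\hv^j[T_F,\partial_t]+(\delta_{ij}-\hv^i\hv^j)K_i[F]\,\partial_t .$$
Now let $Y=\Z+\Phi^j_ZX_j$, and write $v^0\partial_{v^j}=\hO_{0j}-z^j\partial_t-tX_j$ in \eqref{com}. By \eqref{Phi}, the term $tK_j[F^Z]X_j$ cancels with $T_F(\Phi_Z^j)X_j$, which leaves
$$[T_F,Y]=s_ZT_F-K_j[F^Z]\big(\hO_{0j}-z^j\partial_t\big)+\Phi_Z^j\,[T_F,X_j].$$
Thus, for every $Y\in\mathbb{Y}$, the commutator $[T_F,Y]$ is a constant multiple of $T_F$ plus a sum of operators $c\Z$ and $\Phi c\Z$. Here $c$ is good and $\Phi$ stands for any $\Phi_Z^j$.

By induction, $T_F(Y^\beta g)$ is a linear combination of terms $Y^{\beta'}(\Phi^dc\,\Z Y^{\beta''}g)$ with $d\leq1$ and $|\beta'|+|\beta''|<|\beta|$. Each $X_j$ is a combination of translations with coefficients in $\Pol$. Expanding every $Y$, we obtain a combination, with coefficients in $\Pol$, of products
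$$\Z^\gamma c\cdot\Z^{\kappa_1}\Phi\cdots\Z^{\kappa_p}\Phi\cdot\Z^\kappa g,\qquad p\leq|\beta|,\quad|\gamma|+|\kappa_1|+\dots+|\kappa_p|+|\kappa|\leq|\beta| .$$
It remains to apply \eqref{good}.
\end{proof}

\section{Energy and pointwise decay estimates}\label{sec4}

\subsection{The energy estimate}

\begin{Pro}\label{energy}
If $G$ has source $J$, then
$$\E_0[G](t)^{\frac12}\lesssim\E_0[G](0)^{\frac12}+\int_0^t\frac{\|[J](s)\|_{L^2_x}}{\sqrt{1+s}}\,ds .$$
\end{Pro}

\begin{proof}
By \eqref{tensor}, $\mathcal T(\partial_t,\Sbar)\sim e(G)$ and $\mathcal T(\Lb,\Sbar)\geq0$. Since $\mathcal T$ is traceless and $\nabla^\mu u=-L^\mu$,
$$\nabla^\mu\big(\mathcal T_{\mu\nu}\Sbar^\nu\big)=G(\Sbar,J)-\varphi'(u)\,\mathcal T(L,\partial_t)\geq G(\Sbar,J).$$
By \eqref{cancel} and \eqref{ne}, $|G(\Sbar,J)|\lesssim\tau_+^{-1/2}e(G)^{1/2}[J]$. Let $E_A(t)=\int_{r\leq A-t}e(G)\,dx$. The divergence theorem in $\{0\leq s\leq t,\ r\leq A-s\}$, where the lateral flux has the good sign, gives
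$$E_A(t)\lesssim E_A(0)+\int_0^tE_A(s)^{\frac12}\,\frac{\|[J](s)\|_{L^2_x}}{\sqrt{1+s}}\,ds .$$
Take the supremum over $[0,t]$, absorb $\sup E_A^{1/2}$, and let $A\to\infty$.
\end{proof}

\subsection{Pointwise decay}

The Klainerman-Sobolev inequality (\cite{Kl85}, see \cite[Chapter II]{Sogge}) states that, for $t\geq0$ and $x\in\R^3$,
$$\tau_+\tau_-^{1/2}|\psi(t,x)|\lesssim\sum_{|\gamma|\leq2}\|Z^\gamma\psi(t,\cdot)\|_{L^2(\R^3)} .$$

\begin{Pro}\label{KS}
Any $2$-form $G$ satisfies $\tau_+\tau_-|G|+\sqrt{\tau_+\tau_-}\;n(G)\lesssim\E_2[G](t)^{1/2}$.
\end{Pro}

\begin{proof}
The smooth weights $p_+=(1+t^2+r^2)^{1/2}$ and $p_-=(1+(t^2-r^2)^2/p_+^2)^{1/2}$ satisfy $p_\pm\sim\tau_\pm$. Since $|Z^\gamma p_+^2|\lesssim\tau_+^2$ and $|Z^\gamma(t^2-r^2)|\lesssim\tau_+\tau_-$, they also satisfy $|Z^\gamma p_\pm|\lesssim p_\pm$. Apply the Klainerman-Sobolev inequality to the components of $p_-^{1/2}G$, $p_+^{-1/2}i_SG$ and $p_+^{-1/2}i_S{}^*G$. The right-hand sides are bounded by $\E_2[G]^{1/2}$, according to \eqref{ZiS} and \eqref{ne}.
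\end{proof}

\subsection{The pure charge part}

Assume \eqref{data}, so that $|Q|\leq\epsilon$.

\begin{Lem}\label{charge}
The field $\Ff$ has source $\Jb=-\frac{Q\chi'(u)}{4\pi r^2}L$. For $|\gamma|\leq N$,
$$|\Lie^\gamma\Ff|\lesssim\epsilon\,\tau_+^{-2},\qquad \big\|[\Lie^\gamma\Jb](t)\big\|_{L^2_x}\lesssim\epsilon\,(1+t)^{-1}.$$
\end{Lem}

\begin{proof}
The field $\Ff$ is purely electric and radial, and its source is computed directly. On its support, $r\geq t+1$, so $r\sim\tau_+$, $|Z^\gamma\omega|\lesssim1$ and $|Z^\gamma r^{-2}|\lesssim r^{-2}$. Since $Zu\in\{0,1,u,-\omega^i,-\omega^iu\}$, all the $Z^\gamma u$ are bounded on the strip $-2\leq u\leq-1$, which contains the support of $\chi'(u)$. This gives the first bound.

Up to sign, the non-zero components of $S\wedge L$ are the $u\omega^i$. Hence $\Lie^\gamma\Jb$ and $\Lie^\gamma(S\wedge\Jb)$ are $O(\epsilon r^{-2})$ and supported in the strip. By induction, the same holds for $S\wedge\Lie^\gamma\Jb$, because $\Lie_Z(S\wedge J)=S\wedge\Lie_ZJ+[Z,S]\wedge J$. As $\varphi$ is bounded on the strip, the second bound follows by integration.
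\end{proof}

\section{Admissible fields and strategy of the proof}\label{sec5}

From now on $(f_0,F_0)$ satisfies \eqref{data}. Let $\eta:=\frac1{4N}$. A small constant $\delta\in\,]0,1]$ will be fixed in Section \ref{sec7}, and we assume $\epsilon\leq\delta$. Implicit constants never depend on $\delta$, on $\epsilon$, or on the dyadic parameters $R,P$ below.

\begin{Def}
A $2$-form $F\in H^N_{\mathrm{loc}}(\R_+\times\R^3)$ is \emph{admissible} if
$$\big\|\E_N[F-\Ff]\big\|_{L^\infty(\R_+)}\leq\delta^2\qquad\text{and}\qquad|\partial^\xi_{t,x}F(0,x)|\leq\delta\jb x^{-2-|\xi|}\quad\text{for }|\xi|\leq N-1 .$$
\end{Def}

By Proposition \ref{KS} and Lemma \ref{charge}, an admissible field satisfies
\begin{equation}\label{decayF}
|\Lie^\gamma F|\lesssim\frac{\delta}{\tau_+\tau_-},\qquad n(\Lie^\gamma F)\lesssim\frac{\delta}{\sqrt{\tau_+\tau_-}},\qquad|\gamma|\leq N-2 .
\end{equation}
Given such an $F$, let $f$ solve the linear equation $T_F(f)=0$ with data $f_0$. Let $\Psi(F)$ be the field with source $J(f)$ and data $F_0$. It exists because $J(f)$ is divergence free and the constraints hold initially. We will show that $\Psi$ preserves admissibility and has a fixed point.

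\subsection{Decomposition of the particle density}

Let $\psi$ be smooth, supported in $[\frac12,2]$, with $\sum_{k\in\mathbb{Z}}\psi(2^{-k}s)=1$ for $s>0$. For $R,P\in\{1,2,4,\dots\}$, let $f^{R,P}$ solve $T_F(f^{R,P})=0$ with data $\psi(\jb x/R)\psi(v^0/P)f_0$. Then $f=\sum f^{R,P}$.

Let $\epsilon_{R,P}$ be the contribution of the region $\{R/2\leq\jb x\leq2R,\ P/2\leq v^0\leq2P\}$ to the first sum in \eqref{data}. Set
\begin{equation}\label{sum}
m=m_{R,P}:=P^{-3}R^{-N-3}\epsilon_{R,P},\qquad\text{so that}\qquad\sum_{R,P}R^{14}P^3m_{R,P}\lesssim\epsilon ,
\end{equation}
as $N\geq11$. For fixed $(R,P)$, let $D_t\subset\R^3_x\times\R^3_v$ be the image of
$$D_0:=\{\jb x\leq4R,\ P/4\leq v^0\leq4P\}$$
by the characteristic flow $\dot x^j=\hv^j$, $\dot v^j=K_j[F]$. A dot denotes the derivative along this flow, so $\dot g=T_F(g)/v^0$. The flow preserves $dxdv$, since $\partial_{v^j}K_j[F]=0$. We use the normalized norm
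$$\|g(t)\|_2^2:=P^{-3}\int_{D_t}|g|^2dxdv,\qquad\text{for which}\quad\|1\|_2\lesssim R^{3/2}.$$

\begin{Rq}
An admissible field is bounded and of class $C^{N-2}$, so its characteristics are global. Linear theory gives $f^{R,P}\in H^N_{\mathrm{loc}}$ and $\Phi^j_Z\in H^{N-1}_{\mathrm{loc}}$. At the highest orders, the commuted equations hold in $L^2_{\mathrm{loc}}$, hence along almost every characteristic. This is how we use them.
\end{Rq}

\subsection{The initial values}

At $t=0$, define
$$|g|_k:=\sum_{|\xi|+|\kappa|\leq k}\jb x^{|\xi|}(v^0)^{|\kappa|}\big|\partial_{t,x}^\xi\partial_v^\kappa g\big|,$$
and let $|g|'_k$ be the same sum without time derivatives. At $t=0$ we have $w_k[g]\lesssim|g|_k$.

\begin{Lem}\label{initial}
If $T_F(g)=0$ and $k\leq N$, then $|g|_k\lesssim|g|_k'$. Moreover, at $t=0$,
\begin{gather}
\phi_{N-1}\lesssim1,\qquad \big\|w_{N-3}[f^{R,P}]\big\|_{L^\infty}+\big\|w_N[f^{R,P}]\big\|_2\lesssim m,\label{init1}\\
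|\partial_{t,x}^\xi J(f)|\lesssim\epsilon\jb x^{-2N-3}\quad\text{for }|\xi|\leq N-1.\label{init2}
\end{gather}
\end{Lem}

\begin{proof}
For any $g$, we have $\partial_tg=-\hv^j\partial_jg-K_j[F]\partial_{v^j}g+T_F(g)/v^0$. Here $|\hv|_N\lesssim1$ and, by admissibility, $|K[F]|_{N-1}\lesssim\jb x^{-2}$. Differentiating this equation and arguing by induction on the number of time derivatives, we get
$$|g|_k\lesssim|g|_k'+\jb x\,|T_F(g)|_{k-1},\qquad 1\leq k\leq N .$$
This proves the first claim. It also bounds $\phi_{N-1}$, because $|\Phi_Z^j|'_{N-1}=0$ and $|tK[F^Z]|_{N-2}\lesssim\jb x^{-1}$.

The function $(x,y)\mapsto f^{R,P}(0,x,Py)$ has norm $\lesssim P^{-3}R^{-2N-3}\epsilon_{R,P}=R^{-N}m$ in $W^{N+3,1}(\R^6)$. The embeddings $W^{6,1}(\R^6)\subset L^\infty$ and $W^{3,1}(\R^6)\subset L^2$ then give the rest of \eqref{init1}. Finally, $|\partial^\xi_{t,x}J(f)|\lesssim\jb x^{-|\xi|}\int|f|'_{|\xi|}\,dv$. So \eqref{init2} follows from \eqref{data} and the embedding $W^{3,1}\subset L^\infty$ on unit balls of $\R^3_x$.
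\end{proof}

\section{Immediate consequences of admissibility}\label{sec6}

Fix an admissible $F$ and a pair $(R,P)$. Define
$$\theta(t):=1+\frac t{P^2},\qquad a(t):=\frac1{P\sqrt{t\,\theta(t)}} .$$
The change of variables $s=P^2s'$ shows that, uniformly in $P$,
\begin{equation}\label{inta}
\int_0^ta\,\theta^{2\eta}\,ds\lesssim\theta(t)^{2\eta},\qquad\int_0^\infty a\,\theta^{-1/2}\,ds\lesssim1 .
\end{equation}

\begin{Pro}\label{char}
Along any characteristic starting in $D_0$,
\begin{equation}\label{logb}
\int_0^tb_{N-2}\,ds\lesssim\delta\log(2R\theta).
\end{equation}
On $D_t$ we have $u\geq-4R$ and
\begin{equation}\label{geom}
v^0\sim P,\qquad\jb z\lesssim R\theta^\eta,\qquad R^{-1}\theta\lesssim\tau_-\lesssim R\theta,\qquad\tau_+\lesssim R(1+t).
\end{equation}
\end{Pro}

\begin{proof}
Along the characteristic, $\dot u=\ell>0$ almost everywhere. This gives $u\geq-4R$ and the bound on $\tau_+$. By \eqref{decayF} and the first two inequalities of \eqref{zl},
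\begin{equation}\label{bpt}
b_{N-2}\lesssim\frac{\delta}{v^0\sqrt{\tau_+\tau_-}}+\delta\,\frac{\dot u}{\tau_-}.
\end{equation}
By \eqref{force}, it follows that
$$\Big|\frac d{dt}\log v^0\Big|\lesssim\frac{b_0}{\tau_+}\lesssim\frac1{(1+t)^{3/2}}+\frac{\dot u}{1+u^2}.$$
The right-hand side has bounded integral, so $v^0\sim P$. Then $\dot u\gtrsim P^{-2}$ by \eqref{zl}. Hence $t/P^2\lesssim u+4R$, and $\theta\lesssim R\tau_-$.

We now integrate \eqref{bpt}. At a time $s\leq P^2$, the first term is $\lesssim\delta/(P\sqrt s)$, whose integral over $[0,P^2]$ is $2\delta$. At a time $s\geq P^2$, we use
$$\frac1{P\sqrt{\tau_+\tau_-}}\leq\frac1s+\frac1{P^2\tau_-}\lesssim\frac1s+\frac{\dot u}{\tau_-}.$$
Therefore $\int_0^tb_{N-2}\,ds\lesssim\delta\log(2R\theta\tau_-)$, with $\tau_-$ evaluated at time $t$. Since $|\dot z|\lesssim t|K[F]|/v^0\lesssim b_0$, we deduce that
$$|z|\lesssim R+\log(2R\theta\tau_-).$$
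The last part of \eqref{zl} now gives $\tau_-\lesssim R+\theta+\log\tau_-$, hence $\tau_-\lesssim R\theta$. Inserting this in the two previous bounds proves \eqref{logb} and the estimate on $z$.
\end{proof}

The next lemma is a rough dispersive estimate. Bounds of this type on the velocity support go back to \cite{GSt,Sc}.

\begin{Lem}\label{slice}
The sections $D_t(x):=\{v:(x,v)\in D_t\}$ satisfy
$$|D_t(x)|\lesssim R^3P^3\,\theta^{-1+3\eta}\,(1+t)^{-2}.$$
\end{Lem}

\begin{proof}
For $v\in D_t(x)$, we have $v^0\sim P$, and $v/v^0$ lies in a ball of center $x/t$ and radius $d\lesssim R\theta^\eta/t$. The Jacobian of $v\mapsto v/v^0$ is $(v^0)^{-5}$. So $|D_t(x)|\lesssim P^5d^3$, which is the claim when $t\geq P^2$.

Let $t\leq P^2$, so that $\theta\sim1$. If $t\lesssim1$, the bound $|D_t(x)|\lesssim P^3$ suffices. Otherwise $P$ is large, so $|v|/v^0\geq\frac12$ on $D_t(x)$. This set then lies in a cone of aperture $\lesssim d$, and $|D_t(x)|\lesssim P^3d^2$.
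\end{proof}

\begin{Lem}\label{bounds}
We have $b_{N-2}\lesssim R^{3/2}\theta^\eta a$ on $D_t$, and $\|b_N(t)\|_2\lesssim R^{5/2}\theta^{2\eta}a$.
\end{Lem}

\begin{proof}
By \eqref{decayF}, $b_{N-2}\lesssim P^{-1}\jb z(t\tau_-)^{-1/2}$, and \eqref{geom} gives the first bound.

Let $|\gamma|\leq N$. By \eqref{ne}, \eqref{geom} and $\theta\leq1+t$, we have on $D_t$
$$b[\Lie^\gamma\F]\lesssim P^{-1}\big(\tau_+^{1/2}+|z|\big)\,e(\Lie^\gamma\F)^{1/2}\lesssim P^{-1}R\sqrt{1+t}\;e(\Lie^\gamma\F)^{1/2}.$$
The right-hand side does not depend on $v$. Integrating first in $v$ with Lemma \ref{slice}, then in $x$, we find
$$\big\|b[\Lie^\gamma\F]\big\|_2\lesssim P^{-1}R^{5/2}(1+t)^{-1/2}\theta^{-1/2+3\eta/2}\leq R^{5/2}\theta^{2\eta}a .$$
Finally, Lemma \ref{charge} and $|z|\lesssim\tau_+$ give $b[\Lie^\gamma\Ff]\lesssim P^{-1}(1+t)^{-1}\leq a$, and $\|1\|_2\lesssim R^{3/2}$.
\end{proof}

\section{Rough estimates for the Vlasov field}\label{sec7}

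\begin{Pro}\label{rough}
If $\delta$ is small enough, any solution of $T_F(g)=0$ with data supported in $D_0$ satisfies
\begin{equation}\label{roughg}
w_{N-3}[g]\lesssim(R\theta)^\eta\,\|w_{N-3}[g](0)\|_{L^\infty}.
\end{equation}
Moreover, on $D_t$,
\begin{align}
w_{N-3}[f^{R,P}]&\lesssim m(R\theta)^\eta,&\phi_{N-3}&\lesssim(R\theta)^\eta,\label{low}\\
\big\|w_N[f^{R,P}]\big\|_2&\lesssim mR^3\theta^{4\eta},&\|\phi_{N-1}\|_2&\lesssim R^3\theta^{4\eta}.\label{high}
\end{align}
\end{Pro}

\begin{proof}
Let $(p,q)$ be either $(w_{N-3}[g],w_N[g])$ or $(\phi_{N-3},\phi_{N-1})$. In Lemma \ref{comZ} with $k\leq N$, the condition $i\geq N-1$ forces $j\leq2\leq N-3$. So in both cases
$$\dot p\leq C_1b_{N-2}\,p,\qquad\dot q\leq C_1b_{N-2}\,q+C_1b_N\,p .$$
By \eqref{logb}, we can fix $\delta$, depending only on $N$ and $\chi$, such that $\exp(C_1\int_0^tb_{N-2}\,ds)\leq(2R\theta)^\eta$. Gr\"onwall's lemma along each characteristic gives
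$$p(t)\lesssim(R\theta)^\eta p(0),\qquad q(t)\lesssim(R\theta)^{2\eta}\Big(q(0)+p(0)\int_0^tb_N\,ds\Big).$$
The first inequality proves \eqref{roughg} and, with \eqref{init1}, \eqref{low}. The flow preserves the measure, so Minkowski's inequality, Lemma \ref{bounds} and \eqref{inta} yield
$$\Big\|\int_0^tb_N\,ds\Big\|_2\leq\int_0^t\|b_N(s)\|_2\,ds\lesssim R^{5/2}\theta^{2\eta}.$$
Together with \eqref{init1} and $2\eta\leq\frac12$, this proves \eqref{high}.
\end{proof}

\begin{Cor}\label{averages}
The velocity averages of $f$ satisfy
$$\Big\|\int\jb z\,w_N[f]\,dv\Big\|_{L^2_x}\lesssim\frac\epsilon{1+t},\qquad\int\jb z\,w_{N-3}[f]\,dv\lesssim\frac\epsilon{\tau_+^2}.$$
\end{Cor}

\begin{proof}
By the Cauchy-Schwarz inequality in $v$, \eqref{geom}, Lemma \ref{slice} and \eqref{high}, the block $f^{R,P}$ contributes to the first quantity at most a constant times
$$R\theta^\eta\,\sup_x|D_t(x)|^{\frac12}\,P^{\frac32}\big\|w_N[f^{R,P}]\big\|_2\lesssim\frac{R^6P^3m\,\theta^{-\frac12+7\eta}}{1+t}\leq\frac{R^6P^3m}{1+t}.$$
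By \eqref{low}, its contribution to the second is $\lesssim R\theta^\eta m(R\theta)^\eta|D_t(x)|\lesssim R^5P^3m(1+t)^{-2}$. Where it does not vanish, this is $\lesssim R^7P^3m\,\tau_+^{-2}$ by \eqref{geom}. Now sum, using \eqref{sum}.
\end{proof}

\section{The energy bound and the construction of the solution}\label{sec8}

\begin{Pro}\label{improve}
If $F$ is admissible and $F'=\Psi(F)$, then
$$\sup_{t\geq0}\E_N[F'-\Ff](t)\lesssim\epsilon,\qquad|\partial_{t,x}^\xi F'(0,x)|\lesssim\sqrt\epsilon\,\jb x^{-2-|\xi|}\quad\text{for }|\xi|\leq N-1 .$$
In particular, $F'$ is admissible if $\epsilon$ is small enough.
\end{Pro}

\begin{proof}
The field $G=F'-\Ff$ has data $\F_0$ and source $J(f)-\Jb$. The Maxwell equations express $\partial_tG$ in terms of $\nabla_xG$ and the source, and $\Jb(0,\cdot)$ has compact support. So \eqref{init2} gives
$$|\partial_{t,x}^\xi G(0,x)|\lesssim|\nabla_x^{|\xi|}\F_0(x)|+\epsilon\jb x^{-2N-3},\qquad|\xi|\leq N .$$
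By \eqref{data}, it follows that $\E_N[G](0)\lesssim\epsilon$. The embedding $H^2\subset L^\infty$, rescaled to the ball of center $x$ and radius $\jb x/2$, gives $|\nabla_x^k\F_0(x)|\lesssim\sqrt\epsilon\jb x^{-2-k}$ for $k\leq N$. Since also $|\partial^\xi_{t,x}\Ff(0,x)|\lesssim\epsilon\jb x^{-2-|\xi|}$, the pointwise claim follows.

For $|\gamma|\leq N$, the source $J_\gamma$ of $\Lie^\gamma G$ is a linear combination of the $J(\Z^\beta f)$ and $\Lie^\beta\Jb$ with $|\beta|\leq N$. By \eqref{cancel}, Corollary \ref{averages} and Lemma \ref{charge}, $\|[J_\gamma](s)\|_{L^2_x}\lesssim\epsilon(1+s)^{-1}$. Proposition \ref{energy} then gives
$$\E_N[G](t)^{\frac12}\lesssim\sqrt\epsilon+\epsilon\int_0^\infty\frac{ds}{(1+s)^{3/2}}\lesssim\sqrt\epsilon .$$
\end{proof}

\begin{Lem}\label{contr}
Let $F$ be admissible, and let $F^\sharp$ be a $2$-form which is $C^1$ and bounded on $[0,T]\times\R^3$. Then, for $t\leq T$,
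$$\|\Psi(F)-\Psi(F^\sharp)\|_{L^2_x}(t)\leq C_T\int_0^t\|F-F^\sharp\|_{L^2_x}(s)\,ds,$$
where $C_T$ depends only on $N$, $\chi$, $T$ and $\sup|F^\sharp|$.
\end{Lem}

\begin{proof}
Let $g$ be the difference of the blocks $f^{R,P}$ associated with $F$ and with $F^\sharp$. It vanishes initially, is supported in $\{v^0\leq C_TP\}$, and solves
$$T_{F^\sharp}(g)=K_j[F^\sharp-F]\,v^0\partial_{v^j}f^{R,P}.$$
By \eqref{com}, \eqref{geom} and \eqref{low}, $|v^0\partial_{v^j}f^{R,P}|\lesssim\tau_+w_1[f^{R,P}]\leq C_TR^2m$. The flow of $T_{F^\sharp}$ preserves the measure, so
$$\Big\|\int|g|\,dv\Big\|_{L^2_x}\leq C_TP^{\frac32}\|g\|_{L^2_{x,v}}\leq C_TR^2P^3m\int_0^t\|F-F^\sharp\|_{L^2_x}\,ds .$$
Sum with \eqref{sum} and apply the standard $L^2$ estimate for the Maxwell equations.
\end{proof}

\begin{proof}[Proof of global existence and of \eqref{th1}]
For $\epsilon$ small, $F^{(0)}:=\Ff$ is admissible, and so are the iterates $F^{(k+1)}:=\Psi(F^{(k)})$. They are uniformly bounded by \eqref{decayF}. Lemma \ref{contr} gives
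$$\sup_{[0,T]}\|F^{(k+1)}-F^{(k)}\|_{L^2_x}\lesssim\frac{(C_TT)^k}{k!}.$$
So the sequence converges in $C([0,T];L^2)$, for every $T$, to a field $F$. It is also bounded in $H^N_{\mathrm{loc}}$, and both admissibility conditions pass to weak limits. Hence $F$ is admissible, and $\Psi(F)=F$ by Lemma \ref{contr}.

Thus $(f,F)$ is a global classical solution, and Proposition \ref{improve} gives \eqref{th1}. By Lemma \ref{contr} and Gr\"onwall's lemma, any classical solution on $[0,T]$ with the same data and with field in $L^\infty([0,T];L^2\cap L^\infty)$ coincides with it.
\end{proof}

\section{The sharp estimates}\label{sec9}

In this section, $(f,F)$ is the solution just constructed. Since $F$ is admissible, Sections \ref{sec5} to \ref{sec7} apply to it.

\subsection{Optimal decay of the charge density}

\begin{Pro}\label{sharp}
Let $T_F(g)=0$, with data supported in $D_0$, and let $A=\|w_{N-3}[g](0)\|_{L^\infty}$. For $|\beta|\leq N-4$,
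$$\Big|\int\Z^\beta g\,dv\Big|\lesssim\frac{R^6P^3A}{(1+t)^2\,\theta}.$$
\end{Pro}

\begin{proof}
For $t\leq1$, this follows from \eqref{roughg} and Lemma \ref{slice}. Let $\varrho=\int\Z^\beta g\,dv$. Since $J=J(\Z^\beta g)$ is divergence free and $J^0=\varrho$,
$$(S+3)\varrho=\partial_i\big(x^i\varrho-tJ^i\big)=\partial_i\int z^i\,\Z^\beta g\,dv .$$
We bound the right-hand side with $\tau_-|\partial_i\,\cdot\,|\lesssim\sum_Z|Z\,\cdot\,|$ and \eqref{comJ}, and then with \eqref{geom}, \eqref{roughg} and Lemma \ref{slice}:
$$|(S+3)\varrho|\lesssim\frac1{\tau_-}\int\jb z\,w_{N-3}[g]\,dv\lesssim\frac R\theta\cdot R\theta^\eta\cdot(R\theta)^\eta A\cdot\frac{R^3P^3\theta^{-1+3\eta}}{(1+t)^2}\leq\frac{R^6P^3A}{(1+t)^2\theta^{3/2}}.$$
Now integrate along the ray joining the origin to $(t,x)$:
$$t^3|\varrho(t,x)|=\Big|\int_0^ts^2\big[(S+3)\varrho\big]\Big(s,\frac stx\Big)\,ds\Big|\lesssim R^6P^3A\int_0^t\theta(s)^{-\frac32}\,ds .$$
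The last integral is $\lesssim\min(t,P^2)\sim t/\theta(t)$, which gives the result for $t\geq1$.
\end{proof}

\subsection{The null components of the electromagnetic field}

\begin{proof}[Proof of \eqref{th2}]
By \eqref{th1}, Proposition \ref{KS} and Lemma \ref{charge}, the bounds \eqref{decayF} hold with $\sqrt\epsilon$ in place of $\delta$. This gives the estimate on $\ab$. It also gives the other ones wherever $\tau_-\sim\tau_+$. It remains to treat the region $\mathcal C=\{t+r\geq2,\ t/2\leq r\leq2t\}$, where $t\sim r\sim\tau_+$.

Let $|\gamma|\leq N-4$ and let $J$ be the source of $\Lie^\gamma F$. Apply Proposition \ref{sharp} to each $f^{R,P}$, and use \eqref{init1}, \eqref{geom} and \eqref{sum}. This gives $|J^0|\lesssim\epsilon\tau_+^{-2}\tau_-^{-1}$. By \eqref{cancel} and Corollary \ref{averages}, $|tJ-J^0S|\lesssim\epsilon\tau_+^{-2}$. As $S$ has no angular component, we have in $\mathcal C$
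$$|J|\lesssim\epsilon\,\tau_+^{-2}\tau_-^{-1},\qquad|J_{e_A}|\lesssim\epsilon\,\tau_+^{-3}.$$
Then \eqref{nulleq}, \eqref{ang} and \eqref{ne} show that the null components of $\Lie^\gamma F$ satisfy
$$|\Lb\rho|+|\Lb\sigma|\lesssim\sqrt\epsilon\,\tau_+^{-2}\tau_-^{-1},\qquad|\nabla_{\Lb}\alpha|\lesssim\sqrt\epsilon\,\tau_+^{-5/2}\tau_-^{-1/2}\qquad\text{in }\mathcal C .$$
Follow the integral curve of $\Lb$ backward from $(t,x)\in\mathcal C$ to the surface $r=2t$, where all components are $O(\sqrt\epsilon\,\tau_+^{-2})$. This segment stays in $\mathcal C$ and $\tau_+$ is constant along it. We conclude with $\int\tau_-^{-1}du\lesssim\log(3+t)$ and $\int\tau_-^{-1/2}du\lesssim\tau_+^{1/2}$.
\end{proof}

\subsection{The modified derivatives of the Vlasov field}

\begin{Pro}\label{Ybound}
Uniformly in time,
$$|Y^\beta f^{R,P}|\lesssim R^4m\quad\text{for }|\beta|\leq N-3,\qquad\|Y^\beta f^{R,P}\|_2\lesssim R^7m\quad\text{for }|\beta|\leq N .$$
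\end{Pro}

\begin{proof}
At $t=0$, the bound $\phi_{N-1}\lesssim1$ gives $|Y^\beta f^{R,P}|\lesssim w_{|\beta|}[f^{R,P}]$. So both estimates hold initially, by \eqref{init1}.

Consider a term of \eqref{TY} with $g=f^{R,P}$ and $|\beta|\leq N$. By \eqref{geom}, $\jb z/\tau_-\lesssim R^2\theta^{-1+\eta}$. Suppose first that the indices $i,k_1,\dots,k_p,j$ are all at most $N-3$, which is always the case if $|\beta|\leq N-3$. By Lemma \ref{bounds} and \eqref{low}, the term is bounded pointwise by a constant times
\begin{equation}\label{term}
R^2\theta^{-1+\eta}\cdot R^{\frac32}\theta^\eta a\cdot(R\theta)^{(N+1)\eta}m\leq R^4m\,a\,\theta^{-1+(N+3)\eta}.
\end{equation}
Its $\|\cdot\|_2$ norm is at most $CR^{3/2}$ times this bound.

Otherwise, exactly one index exceeds $N-3$, since their sum is at most $N$. In the expansion leading to \eqref{TY}, at least one derivative falls on $g$. So we may assume $j\geq1$, and then $i+1\leq N$ and $k_1,\dots,k_p\leq N-1$. We estimate the factor with the large index in $\|\cdot\|_2$, by Lemma \ref{bounds} or \eqref{high}, and the other ones pointwise. This multiplies \eqref{term} by at most $R^3\theta^{4\eta}$.

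Since $(N+7)\eta\leq\frac12$, we have shown that $T_F(Y^\beta f^{R,P})/v^0$ is $\lesssim R^4m\,a\,\theta^{-1/2}$ pointwise if $|\beta|\leq N-3$, and $\lesssim R^7m\,a\,\theta^{-1/2}$ in $\|\cdot\|_2$ if $|\beta|\leq N$. Integrate along the flow and use \eqref{inta}.
\end{proof}

\begin{proof}[Proof of \eqref{th3} and \eqref{th4}]
For $|\beta|\leq N$, the Cauchy-Schwarz inequality gives
$$\iint|Y^\beta f^{R,P}|\,dvdx\leq P^3\|1\|_2\,\|Y^\beta f^{R,P}\|_2\lesssim R^9P^3m .$$
Summing with \eqref{sum} proves \eqref{th3}.

Let $\psi_1\geq0$ be smooth, supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. Let $h$ solve $T_F(h)=0$ with data $\psi_1(\jb x/R)\psi_1(v^0/P)$. Then $h\geq0$, and $h=1$ on the support of $f^{R,P}$. By Lemma \ref{initial}, $w_{N-3}[h](0)\lesssim1$. For $|\beta|\leq N-3$, Propositions \ref{Ybound} and \ref{sharp} therefore give
$$\int|Y^\beta f^{R,P}|\,dv\lesssim R^4m\int h\,dv\lesssim\frac{R^{10}P^3m}{(1+t)^2\,\theta}.$$
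Where the left-hand side does not vanish, \eqref{geom} applies. Using also $P^2\theta\geq1+t$, we get
$$\int|Y^\beta f^{R,P}|\,dv\lesssim\frac{R^{13}P^3m}{\tau_+^2\tau_-},\qquad\int|Y^\beta f^{R,P}|\frac{dv}{(v^0)^2}\lesssim\frac{R^{13}P^3m}{\tau_+^3}.$$
If $r\geq t$, then $\tau_-\lesssim R$ on the support, because $u\geq-4R$. The last bound is then $\lesssim R^{14}P^3m\,\tau_+^{-3}\tau_-^{-1}$. Summing with \eqref{sum} proves \eqref{th4}, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
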